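\documentclass[aps,prl,twocolumn]{revtex4-2}

\usepackage{amsmath}

\newcommand{\an}{\hat{a}}
\newcommand{\bd}{\hat{b}^\dagger}
\newcommand{\cn}{\hat{c}}
\newcommand{\dn}{\hat{d}}
\newcommand{\Sopt}{S_\mathrm{opt}}
\newcommand{\Sbal}{S_\mathrm{bal}}

\begin{document}

\title{Optimal Quantum Correlations From an Absorbing Four-Wave Mixing Amplifier}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that absorption of the probe alone sets no floor on the
twin-beam noise of a four-wave mixing amplifier. Within the distributed
gain/loss model, we find exactly the lowest noise that any passive,
frequency-preserving optical network can obtain from a given length of
medium. A single cell is optimal up to a sharp threshold. Beyond it, the
optimum is reached by holding the probe power constant and diverting the
excess to the detector. The noise then falls inversely with the length,
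whereas that of a single cell saturates. The same medium can approach an
ideal phase-insensitive amplifier of any gain, and a cascade with no
interferometric paths comes asymptotically within a factor $4/3$ of the
optimum while rejecting the noise of its seed.
\end{abstract}

\maketitle

Beams of light with correlated quantum fluctuations allow measurements
below the standard quantum limit (SQL) and supply entanglement for
continuous-variable protocols~\cite{Braunstein}. Light that is meant to
interact with atoms is conveniently generated near an atomic line, where
the nonlinear medium also absorbs it. Since applications ask for strong
squeezing, high purity and immunity to slow technical noise, it is
important to know how much of each an absorbing medium can deliver.

A widely used source of such beams is nondegenerate four-wave mixing
(4WM) in hot Rb vapor. McCormick \emph{et al.}~\cite{McCormick} observed
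an intensity-difference noise 8.8~dB below the SQL, after correction for
system noise. They explained it with a model in which gain is
distributed along the cell together with absorption of the probe, the
twin that lies closer to resonance. Each probe transmission then has an
optimum gain, and they concluded that stronger squeezing would need both
more gain and less absorption. Later experiments reached about
10~dB~\cite{Liu} and frequencies below 10~Hz~\cite{Wu}. The model was
solved in closed form by Jasperse \emph{et al.}~\cite{Jasperse}, and
Houde \emph{et al.}~\cite{Houde} showed that the excess noise caused by
unequal losses can be removed by rebalancing the outputs. What remains
is a floor set by the ratio of the absorption and gain rates. This floor
goes back to Caves and Crouch~\cite{Caves}, and it has recently been
presented as a general limit on degenerate squeezers, with or without a
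cavity~\cite{Dean}.

In this Letter, we show that the floor can be removed when only one of
the twins is absorbed. We optimize over every way of cutting the medium
into slices and joining them with passive linear optics, and solve this
problem exactly for all values of the gain and the transmission. The
optimal device beats the best single cell by a factor that grows without
bound with the length of the medium. We then show how to recover an
ideal two-mode amplifier, and finally give a simple design suited to low
frequencies. The optical elements involved are familiar: cells have been
cascaded to enhance squeezing~\cite{Qin}, and an idler has been coupled
to an auxiliary waveguide to engineer its loss~\cite{Quesada}. What is
new here is the exact optimum and the device that attains it.

We use the continuum limit of the model of Ref.~\cite{McCormick}. The
medium has length $L$, coupling constant $\kappa$ and probe absorption
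coefficient $\gamma$. With $\zeta=\kappa z$, $\mu=\gamma/\kappa>0$ and a
prime for $d/d\zeta$, the probe $\an$ and the conjugate $\hat b$ obey
\begin{equation}
  \an' = -\tfrac{\mu}{2}\an+\bd+\sqrt{\mu}\,\cn(\zeta),\qquad
  (\bd)'=\an ,
  \label{model}
\end{equation}
where $\cn$ is in the vacuum and
$[\cn(\zeta),\cn^\dagger(\xi)]=\delta(\zeta-\xi)$. In terms of
$R=\kappa L$, the intrinsic gain is $G=\cosh^2R$ and the probe
transmission is $T=e^{-\mu R}$. A conjugate seed of unit amplitude
produces probe and conjugate amplitudes $x$ and $y$ that satisfy
$x'=y-\mu x/2$ and $y'=x$, namely
\begin{equation}
  x=\frac{e^{\lambda\zeta}-e^{-\zeta/\lambda}}{\lambda+1/\lambda},
  \qquad y=e^{\lambda\zeta}-\lambda x ,
  \label{xy}
\end{equation}
with $\lambda=\sqrt{1+\mu^2/16}-\mu/4$. Differentiation verifies the
identity
\begin{equation}
  y^2-x^2-\tfrac{\mu}{2}xy=E,\qquad E\equiv e^{-\mu\zeta/2},
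  \label{det}
\end{equation}
which gives $x'=(E+x^2)/y>0$ and $(x/y)'=E/y^2>0$.

By a \emph{network} we mean any sequence of slices of the medium, of
total length $R$, with arbitrary beam splitters and phase shifts before,
between and after them. These elements act on any number of probe modes
and, separately, on any number of conjugate modes. Several pairs of
modes may cross a slice side by side, but a repeated pass counts again
toward $R$. All inputs are coherent states or vacuum. Phase mismatch and
continuous couplers are included as limits, and additional loss as a
discarded output. We measure a quadrature $\hat Z+\hat Z^\dagger$ of the
outputs, where
\begin{equation}
  \hat Z=\sum_j X_j\an_j-\sum_m Y_m\bd_m .
  \label{Z}
\end{equation}
Its noise relative to the SQL is
$S=\mathrm{Var}(\hat Z+\hat Z^\dagger)/(A+B)$, with $A=\sum|X_j|^2$ and
$B=\sum|Y_m|^2$. This covers homodyne detection. It also covers the
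linearized intensity difference of bright beams, for which
$X_j=h_j\langle\an_j\rangle^*$ and $Y_m=h_m\langle\hat b_m\rangle$, the
$h$ being electronic gains. We denote by $\Sopt$ the infimum of $S$ over
all networks and all choices of $\hat Z$.

The answer involves the two functions
\begin{equation}
  \sigma=1-2E+\mu xy,\qquad
  \Lambda=\zeta+\frac{\mu(1+\sigma)}{2\sigma}-\frac{y}{x}.
  \label{sigma}
\end{equation}
In the range $0<\sigma<1$ there is exactly one point $R_c$ with
$\Lambda(R_c)=R_c$. \emph{Our main result is that a single cell is
optimal if and only if $R\le R_c$. For $R>R_c$, the equation
$\Lambda(\zeta_0)=R$ has exactly one root with $\zeta_0<R_c$ and
$\sigma(\zeta_0)>0$, and}
\begin{equation}
  \Sopt=\sigma(\zeta_0)=\frac{\mu}{2(R-R_0)},\quad
  R_0=\zeta_0+\frac{\mu}{2}-\frac{y_0}{x_0}.
  \label{main}
\end{equation}
Here $x_0$ and $y_0$ are the values at $\zeta_0$. The optimal network is
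an ordinary amplifier up to $\zeta_0$, followed by a section in which a
distributed tap clamps the probe amplitude at $x_0$. Since $R_0$ stays
bounded as $R$ grows, $\Sopt\sim\gamma/(2\kappa^2L)$ for a long medium.

We first check the statements about the roots. Equations~(\ref{det}) and
(\ref{sigma}) give
\begin{equation}
  \sigma'=2\mu(E+x^2),\quad
  \Lambda'=\Big(1+\frac{E}{x^2}\Big)\Big(1-\frac{\mu^2x^2}{\sigma^2}\Big),
\end{equation}
so $\sigma$ increases from $-1$ without bound. Wherever $0<\sigma\le1$
and $\Lambda\ge\zeta$, we have $\sigma\le\mu x/y<\mu x$, and hence
$\Lambda'<0$. As $\sigma\to0^+$, $\Lambda$ diverges. At $\sigma=1$,
Eq.~(\ref{det}) becomes $y^2-x^2=\mu xy$, so that
$\Lambda-\zeta=\mu-y/x<0$. Therefore $\Lambda-\zeta$ has a single zero
$R_c$, and $\Lambda$ decreases from infinity to $R_c$ on the way to it.

To evaluate the noise of a network, we trace $\hat Z$ back from the
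output to the input. Its coefficients become functions of $\zeta$, and
it acquires a reservoir term $\sqrt\mu\int X\cn\,d\zeta$ for each probe
mode that crosses the medium. By Eq.~(\ref{model}), each pair of modes
inside a slice has
\begin{equation}
  X'=\tfrac{\mu}{2}X+Y,\qquad Y'=X .
  \label{adjoint}
\end{equation}
Let $p$, $q$ and $\chi$ be the sums of $|X|^2$, $|Y|^2$ and
$\mathrm{Re}(X^*Y)$ over these pairs. The passive elements leave $A$ and
$B$ unchanged, so every network satisfies
\begin{equation}
  \begin{gathered}
  A'=\mu p+2\chi,\qquad B'=2\chi,\\
  p\le A,\qquad q\le B,\qquad \chi^2\le pq .
  \end{gathered}
  \label{AB}
\end{equation}
The input and reservoir modes are independent and carry vacuum
fluctuations, so
\begin{align}
  \mathrm{Var}(\hat Z+\hat Z^\dagger)
  &=A(0)+B(0)+\mu\int_0^R p\,d\zeta \nonumber\\
  &=2B(0)+A(R)-B(R).
  \label{var}
\end{align}

Equation~(\ref{var}) is easily minimized for a network with a single
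conjugate mode. Suppose that a conjugate seed of unit power gives an
output conjugate power $g$ and a total output probe power $k$, and let
$X$ be the weight of the probe mode that carries this power. Probe modes
orthogonal to it only add vacuum noise. With the best choice of phases,
the variance is
\begin{equation}
  2\big(\sqrt g\,Y-\sqrt k\,X\big)^2+X^2-Y^2 .
  \label{form}
\end{equation}
The smaller eigenvalue of this quadratic form is the unique root
$S\in(-1,1)$ of
\begin{equation}
  \frac{2g}{1+S}-\frac{2k}{1-S}=1 .
  \label{gk}
\end{equation}
To observe it, one seeds the conjugate, sums all the probe photocurrents
and subtracts the conjugate photocurrent with a suitable relative gain.
An unweighted subtraction also suffices if all input ports may be
seeded, because the map from input to output mean fields is invertible.
If instead the gain is set so that the two mean currents cancel, the
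square in Eq.~(\ref{form}) vanishes and the noise is
\begin{equation}
  \Sbal=\frac{g-k}{g+k}=S+\frac{1-S^2}{2(g+k)} .
  \label{bal}
\end{equation}
Photons are created in pairs, so $g-k$ is 1 plus the absorbed power,
and $\Sbal/2\le S\le\Sbal$. In a single cell $g=y^2$ and $k=x^2$, and
$x/y$ increases toward $\lambda$. The best noise of a single cell
therefore tends to
\begin{equation}
  S_\infty=\frac{1-\lambda^2}{1+\lambda^2}=\frac{\mu}{\sqrt{\mu^2+16}}
  \label{floor}
\end{equation}
and is never below $S_\infty/2$, whatever the length, seeds and
electronic gains. This is the floor to be beaten.

We now prove a lower bound for all networks. Pick any $\zeta_0>0$ with
$\sigma_0\equiv\sigma(\zeta_0)<1$, and set $t=\mu x_0^2/(1-\sigma_0)$.
For $\zeta\le\zeta_0$ define
\begin{equation}
  u=\frac{x+ty}{E},\qquad v=\frac{y-\mu x/2+tx}{E}.
  \label{uv}
\end{equation}
These positive functions solve Eq.~(\ref{adjoint}) with $u(0)=t$ and
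$v(0)=1$. From $(xu)'=yu+xv$ we obtain
\begin{equation}
  yv-xu=1,\qquad w\equiv yu-xv=t+\tfrac{\mu}{2}xu .
  \label{wronsk}
\end{equation}
The product $\mu xu$ increases, and our choice of $t$ makes it equal to
$2t$ at $\zeta_0$. Thus $w\ge\mu xu$, with equality at $\zeta_0$. For
$\zeta>\zeta_0$ we freeze $x$ and $u$, and continue $y$ and $v$ by
$y'=x$ and $v'=u$. Then $w'=0$, and $w=\mu xu$ throughout this second
section. The functions $\alpha=2x/u$ and $\beta=2y/v$ start from
$\alpha(0)=0$ and $\beta(0)=2$, and in both sections they satisfy
\begin{equation}
  \begin{gathered}
  \alpha'=\frac{2(w-\mu xu)}{u^2}\ge0,\qquad
  \alpha'+\mu\alpha=\frac{2w}{u^2},\\
  \beta'=-\frac{2w}{v^2}<0,\qquad \beta-\alpha=\frac{2w}{uv}.
  \end{gathered}
\end{equation}
Combining these relations with Eq.~(\ref{AB}), we find for any network
\begin{align}
  (\alpha A-\beta B)'
  &=\alpha'A-\beta'B+\mu\alpha p-2(\beta-\alpha)\chi\nonumber\\
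  &\ge 2w\Big(\frac{\sqrt p}{u}-\frac{\sqrt q}{v}\Big)^2\ge0 .
  \label{key}
\end{align}
At the output, therefore, $\alpha A-\beta B\ge-2B(0)$, and
Eq.~(\ref{var}) shows that the variance is at least
$(1-\alpha)A+(\beta-1)B$. If $\zeta_0$ is chosen so that
\begin{equation}
  \alpha(R)+\beta(R)=2,
  \label{match}
\end{equation}
then every network and every measurement has $S\ge1-\alpha(R)$.

This bound is attained. Let one conjugate mode cross the whole medium,
and beyond $\zeta_0$ tap the probe out at the power rate $2y/x_0-\mu$.
This rate is positive, and it makes $x'=0$, so the mean fields are the
frozen functions just defined. (If $\zeta_0\ge R$ there is no tap.) The
total probe power, including the tapped light, obeys $k'=2xy-\mu x^2$.
The quantity $yv-ku/x$ equals 1 in the first section by
Eq.~(\ref{wronsk}), and in the second its derivative is $\mu xu-w=0$.
With $g=y^2$, this says that $2g/\beta-2k/\alpha=1$. Under
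condition~(\ref{match}), Eq.~(\ref{gk}) is therefore solved by
$S=1-\alpha(R)$. A finite set of beam splitters that reset the probe
amplitude to $x_0$ at short intervals approaches the same $g$ and $k$,
and hence the same noise.

It remains to satisfy Eq.~(\ref{match}). For $\zeta_0\le R$, the
relations $\mu xu=2t=w$ give, at the output, $\alpha=1-\sigma_0$ and
$\beta=\alpha y/(y-\mu x_0)$, where $y=y_0+x_0(R-\zeta_0)>\mu x_0$.
Hence $\alpha+\beta-2$ has the sign of
\begin{equation}
  \mu x_0(1+\sigma_0)-2\sigma_0\,[\,y_0+x_0(R-\zeta_0)\,].
  \label{sign}
\end{equation}
For $R>R_c$ this vanishes at the root of $\Lambda(\zeta_0)=R$, which
proves Eq.~(\ref{main}). For $R\le R_c$, expression~(\ref{sign}) is
nonnegative at $\zeta_0=R$. Moving $\zeta_0$ from $R$ toward the point
where $\sigma=1$ sends $t$ to infinity, and so sends $\alpha(R)$ and
$\beta(R)$ continuously to zero. Equation~(\ref{match}) thus holds for
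some $\zeta_0\ge R$, and the single cell is optimal. Finally, for
$R>R_c$, equality in Eq.~(\ref{key}) would force a single cell to have
$|Y|\propto v$ and constant $|X|$ beyond $\zeta_0$, which contradicts
Eq.~(\ref{adjoint}). This completes the proof.

The reason for the improvement is that absorption is proportional to the
probe power $x^2$, while pair production is proportional to $xy$. In a
single cell the twins grow together, and the ratio of the two rates
settles to a constant. Under the clamp the conjugate keeps growing and
the ratio falls as $1/\zeta$. A singly resonant oscillator exploits the
same imbalance, but it sends one beam through the medium many times. The
conjugate gain of the clamped amplifier grows only as $R^2$, so the
demand on the pump is far smaller than the intrinsic gain $G$ would
suggest.

For weak absorption, Eq.~(\ref{sigma}) gives
$R_c\approx\frac12\ln(4/\mu)$ and $R_0\approx R_c-1$, so the threshold
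lies at a gain $G\approx1/\mu$. The values $G=12$ and $T=0.9$, in the
middle of the best range of Ref.~\cite{McCormick}, correspond to
$\mu=0.055$, for which the threshold gain is about 18. No passive
rearrangement could improve on a cell of that length. For five times the
length, Eq.~(\ref{main}) gives $-24.9$~dB, compared with
$S_\infty=-18.6$~dB. A detection efficiency $\eta$ turns $S$ into
$1-\eta+\eta S$, so the advantage is most visible when the absorption is
strong. For $\mu=1$ and $R=10$, the optimum is $-13.5$~dB at a conjugate
gain of only 34, while a single cell gives $-6.2$~dB. With $\eta=0.9$
these figures become $-8.5$ and $-5.0$~dB.

Allowing passive frequency conversion between the twins could gain at
most a further factor of two in a long medium. Such elements conserve
only $A+B$. Put $M=A(0)+B(0)+\mu\int_0^\zeta p\,d\xi$, and define
$s\in(0,1]$ by $1/s+\ln s=1+4\zeta/\mu$, so that
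$-\mu(1-s)s'=4s^2$. Equation~(\ref{AB}), which still holds inside the
slices, gives
\begin{equation}
  [M-s(A+B)]'\ge\mu(1-s)p-4s\sqrt{pq}-s'q\ge0 .
\end{equation}
Hence $S\ge s(R)\sim\mu/4R$.

A network can also restore the amplifier itself, for arbitrary input
states. In Ref.~\cite{McCormick}, ideal behavior was found at detunings
where the absorption disappears, for gains up to about 6. To obtain it
at fixed absorption, we carry the probe signal in a lossless bypass mode
$\dn$ and use $\an$ only as a mediator. The bypass is coupled uniformly
to $\an$ with strength $\kappa$, and $\an$ receives a phase shift
$\Delta$ per unit $\zeta$. With $\nu=\mu/2+i\Delta$,
\begin{equation}
  \an'=-\nu\an+\bd-\dn+\sqrt\mu\,\cn,\qquad \dn'=(\bd)'=\an .
\end{equation}
This is a traveling-wave version of the equal-coupling scheme of
Metelmann and Clerk for cavity modes~\cite{Metelmann}. Because
$\bd-\dn$ is conserved, the equations integrate to
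\begin{align}
  \dn&\rightarrow(1-K)\,\dn+K\,\bd+\hat F,\nonumber\\
  \bd&\rightarrow(1+K)\,\bd-K\,\dn+\hat F .
  \label{amp}
\end{align}
Here $K=[R-\phi(R)]/\nu$, $\phi(\zeta)=(1-e^{-\nu\zeta})/\nu$, and
$\hat F=\phi(R)\an(0)+\sqrt\mu\int_0^R\phi(R-\zeta)\cn\,d\zeta$ contains
only vacuum modes. Since $(|\phi|^2)'=2\,\mathrm{Re}\,\phi-\mu|\phi|^2$,
its weight is $[\hat F,\hat F^\dagger]=2\,\mathrm{Re}\,K$. For any
target gain $G_0>1$, choose $\Delta=R/\sqrt{G_0-1}$. As $R$ grows,
$K\to-i\sqrt{G_0-1}$ and
\begin{equation}
  [\hat F,\hat F^\dagger]=\frac{\mu(G_0-1)}{R}+O(R^{-2}).
  \label{excess}
\end{equation}
Up to phases, Eq.~(\ref{amp}) thus tends to the ideal two-mode amplifier
of gain $G_0$, whose output for vacuum input is a pure entangled state.

The error~(\ref{excess}) is close to the smallest possible. In any
network with conjugate gain $G_0$, take $\hat Z$ to be the amplified
conjugate alone, so that $B(R)=1$ and $B(0)\ge G_0$.
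Equation~(\ref{AB}) gives $|(\sqrt B)'|\le\sqrt p$. By the
Cauchy--Schwarz inequality, the weight of the reservoir operators in
this output obeys
\begin{equation}
  \mu\int_0^R p\,d\zeta\ge\frac{\mu(\sqrt{G_0}-1)^2}{R}.
\end{equation}
The leading term of Eq.~(\ref{excess}) exceeds this by the factor
$(\sqrt{G_0}+1)/(\sqrt{G_0}-1)$, which tends to 1 at high gain.

At low analysis frequencies it is desirable to avoid interferometric
paths and to reject the technical noise of the seed. Both are possible
at a small cost. Send the seeded conjugate through $N$ cells, each with
vacuum at its probe input, and sum the $N$ probe photocurrents. No
relative phase affects $g$ or $k$. Choose the length $\zeta_j$ of cell
$j$ so that its conjugate gain is $y^2=(j+1)/j$, where $x$ and $y$ are
again given by Eq.~(\ref{xy}). Each cell then creates one pair per seed
photon, and $g=N+1$. The inequalities $x\le\zeta y$ and $x^2\le y^2-1$
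give $x^2\le[\zeta(y^2-1)/3]'$, and so
\begin{equation}
  \mu\int_0^{\zeta}x^2d\xi\le\frac{\mu\zeta}{3}(y^2-1).
\end{equation}
Cell $j$ therefore absorbs at most $\mu\zeta_j/3$ photons per seed
photon, and $g-k\le1+\mu R/3$. Next, $x'\ge1-\mu x/2$ implies
$x\ge\zeta/(1+\mu\zeta/2)$, and hence
$y^2-1\ge2(y-1)\ge\zeta^2/(1+\mu\zeta/2)$. It follows that
$\zeta_j\le j^{-1/2}+\mu/2j$ and $R\le2\sqrt N+(\mu/2)(1+\ln N)$. For
large $N$, Eq.~(\ref{bal}) then yields
\begin{equation}
  \Sbal\le\frac{1+\mu R/3}{2N+1-\mu R/3}\le\frac{2\mu}{3R}\,[1+o(1)],
\end{equation}
which is $4/3$ of the optimum. With balanced currents $B(0)=0$, so the
seed is absent from $\hat Z$ and its fluctuations cancel to linear
order, whatever their spectrum within the flat part of the gain band.
The same cancellation is available in the clamped amplifier, where
Eq.~(\ref{bal}) shows that it costs only $O(R^{-2})$.

The noise reduction carries over to entanglement. The probe outputs of
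the clamped amplifier can be combined into one beam. Together with the
conjugate it forms a two-mode Gaussian state in which
$\hat Z+\hat Z^\dagger$ and $i(\hat Z-\hat Z^\dagger)$ have the same
variance, given by Eq.~(\ref{form}). The logarithmic
negativity~\cite{Vidal} of this state is $-\ln\Sopt$, which grows as
$\ln R$, while that of a single cell saturates at $-\ln S_\infty$.

These results are theoretical, and they rest on Eq.~(\ref{model}). Pump
depletion, pump noise and the additional atomic noise of a microscopic
treatment~\cite{Glorieux} are not included. The lower bounds remain
valid when the conjugate or the connecting optics are lossy, but the
constructions that reach them assume that such losses are negligible.
This is also why there is no conflict with Ref.~\cite{Dean}, where both
photons of a pair are absorbed. Windows that lose 2\% each, as in
Ref.~\cite{McCormick}, would hide the advantage at the small $\mu$ of
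that experiment. The natural setting for a test is a strongly absorbed
probe and a tap that leaves the conjugate undisturbed.

We have determined the lowest twin-beam noise that passive,
frequency-preserving optics can obtain from a 4WM medium that absorbs
the probe. Above a sharp threshold, clamping the probe power replaces
the absorption floor by a noise that falls inversely with the length,
and no other such network does better. The same medium can approach an
ideal amplifier at any gain. Within the gain/loss model, stronger
squeezing and purer entanglement can therefore be obtained with no
reduction in the absorption coefficient.

\end{document}
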